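\documentclass[a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm,tikz-cd,hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{introthm}{Theorem}
\renewcommand{\theintrothm}{\Alph{introthm}}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{constr}[thm]{Construction}
\newtheorem{ex}[thm]{Example}
\newtheorem{rk}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\bO}{\mathbf O}
\newcommand{\bL}{\mathbf L}
\newcommand{\cF}{\mathcal F}
\newcommand{\cO}{\mathcal O}
\newcommand{\cP}{\mathcal P}
\newcommand{\cU}{\mathcal U}
\newcommand{\bU}{\mathbb U}
\newcommand{\Mod}{\mathrm{Mod}}
\newcommand{\NU}{\mathrm{NU}}
\newcommand{\Aug}{\mathrm{Aug}}
\newcommand{\Sp}{\mathrm{Sp}}
\newcommand{\fib}{\mathrm{fib}}
\newcommand{\id}{\mathrm{id}}
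\newcommand{\ev}{\mathrm{ev}}
\newcommand{\sh}{\mathrm{sh}}
\newcommand{\upi}{\underline\pi_*}
\DeclareMathOperator{\colim}{colim}
\DeclareMathOperator{\map}{map}

\title[Global stabilization for compact Lie groups]{Global stabilization of ultra-commutative ring spectra for compact Lie groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
For every compact Lie group $G$ and every $G$-global ultra-commutative ring spectrum $R$, we identify the genuine stabilization of augmented $R$-algebras with the homotopy theory of $R$-modules. This extends a theorem of Lenz and Stahlhauer for finite groups and flat $R$. The same result holds $G$-equivariantly and for algebras over any operad. We also determine which representation spheres have to be inverted: exactly those of representations with finite image. The proof is an explicit deformation of the multiplication and uses no model structure.
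\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section*{Introduction}
The abelian group objects among augmented algebras over a commutative ring $R$ are the trivial square-zero extensions of $R$ by its modules. Basterra and Mandell \cite{BM} proved the analogue for an $E_\infty$-ring spectrum $R$: the stabilization of augmented $R$-algebras is the homotopy theory of $R$-modules. In this sense topological Andr\'e-Quillen cohomology \cite{Basterra} is the intrinsic cohomology theory of $E_\infty$-ring spectra.

In global homotopy theory \cite{Schwede} the corresponding objects are the \emph{ultra-commutative ring spectra}. These are strictly commutative orthogonal ring spectra, studied through their equivariant homotopy groups for all compact Lie groups. Their topological Andr\'e-Quillen cohomology was constructed by Stahlhauer \cite{Stahlhauer}. Lenz and Stahlhauer \cite{LS} then introduced \emph{global stabilizations}, in which one deloops with respect to the representation spheres of all finite groups at once. Their main theorem says that for a finite group $G$ and a flat $G$-global ultra-commutative ring spectrum $R$, the global stabilization of augmented $R$-algebras is given by $R$-modules. This is a theorem about symmetric spectra, so it does not see tori, unitary groups, or any other group of positive dimension.

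\subsection*{Stabilization for compact Lie groups}
We define global stabilizations as in \cite{LS}, by means of $\Omega$-spectrum objects, but we index these on inner product spaces and let all compact Lie groups act. Our first result removes both the finiteness and the flatness hypothesis.

\begin{introthm}[see Theorem~\ref{thm:main}]\label{thmA}
Let $G$ be a compact Lie group and let $R$ be any commutative monoid in orthogonal $G$-spectra. Then trivial square-zero extension identifies the $G$-global homotopy theory of $R$-modules with the global stabilization of augmented commutative $R$-algebras. Likewise, it identifies the $G$-equivariant homotopy theory of $R$-modules with the genuine $G$-equivariant stabilization of augmented commutative $R$-algebras.
\end{introthm}

For $G=1$ the first statement covers all ultra-commutative ring spectra in the sense of \cite{Schwede}. The second has no counterpart in \cite{LS}, even for finite $G$. Commutativity plays no role in the proof:

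\begin{introthm}[see Theorem~\ref{thm:main}]\label{thmB}
Let $\cO$ be any operad in orthogonal $G$-spectra and let $R$ be any $\cO$-algebra. Both $G$-globally and $G$-equivariantly, the genuine stabilization of $\cO$-algebras over and under $R$ is the homotopy theory of operadic $R$-modules.
\end{introthm}

\subsection*{Which spheres have to be inverted?}
Modules are stable with respect to all representation spheres, but one may hope to reach them by inverting fewer. A \emph{global universe} $\cU$ specifies a class of representations for every compact Lie group, compatibly with restriction (Definition~\ref{def:universe}), and it has an associated $\cU$-stabilization. We find all universes for which the above results hold.

\begin{introthm}[see Corollary~\ref{cor:sharp}]\label{thmC}
For a global universe $\cU$ the following are equivalent:
\begin{enumerate}
\item Theorem~\ref{thmB} holds for the $\cU$-stabilization, for all $G$, $\cO$, and $R$.
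\item Trivial square-zero extension identifies global spectra with the $\cU$-stabilization of augmented ultra-commutative ring spectra over the sphere spectrum.
\item $\cU$ contains every representation with finite image.
\end{enumerate}
\end{introthm}

Thus the spheres used in \cite{LS} suffice even for compact Lie groups, and no smaller universe does. In particular, the na\"ive stabilization of augmented ultra-commutative ring spectra is not given by modules.

\subsection*{The method}
The arguments of \cite{BM,LS} show that the higher summands of a free algebra become stably trivial and then proceed by cell induction. We instead write down a natural zig-zag. Let $X$ be an $\Omega$-spectrum of non-unital algebras. We replace $X(0)$ by a homotopy colimit of the loop objects $\Omega^VX(V)$, where $V$ is spanned by an orthonormal frame in the indexing space of the underlying orthogonal spectrum. In a product, the frames of different factors are orthogonal. We can therefore translate the factors away from each other, compatibly with all symmetries. This gives a path of strict algebra structures from the given one to one in which all products vanish.

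\subsection*{Related work}
Non-equivariant versions of Theorem~\ref{thmB} appear in \cite{BM}, \cite[Theorem~7.3.4.13]{HA}, and \cite{HNP}; our reduction to non-unital algebras through the enveloping operad is the usual one, as in \cite{HNP}. That looping weakens products through the diagonal of a sphere is classical, and it is expressed operadically in \cite{AK,HL}. Our homotopy colimit is a variant of B\"okstedt's colimit over finite sets and injections \cite{Bokstedt}. Theorem~\ref{thmC} has an algebraic precursor: abelian group objects over a Tambara functor can carry additional norms \cite{Strickland}, while Mackey functor objects are just modules \cite{Hill}.

Universal properties of global spectra in parametrized higher category theory were proved for finite groups in \cite{CLL,Linskens}, and for compact Lie groups by Brink and Lenz \cite{BL}, who also use orthogonal spectrum objects. For finite groups, \cite{LLP} describes ultra-commutative ring spectra in that language. Whether stabilization through spectrum objects agrees in general with stabilization of presentable global $\infty$-categories is left open in \cite{LS}. We do not prove such a comparison, and our theorems concern the former notion. We also do not compute the $\cU$-stabilization when the conditions of Theorem~\ref{thmC} fail.

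\subsection*{Outline}
Section~\ref{sec:reminder} collects what we need about orthogonal $G$-spectra, and Section~\ref{sec:spectra} introduces spectrum objects. In Section~\ref{sec:main} we deduce Theorems~\ref{thmA} and~\ref{thmB} from a statement about non-unital algebras, which is proved in Section~\ref{sec:nu}. Section~\ref{sec:sharp} contains the counterexamples needed for Theorem~\ref{thmC}.

\section{A reminder on orthogonal $G$-spectra}\label{sec:reminder}
Spaces are compactly generated weak Hausdorff. The letters $G,H,L$ denote compact Lie groups. Subgroups are closed, homomorphisms are continuous, and representations are orthogonal and finite-dimensional.

\subsection{Equivariant homotopy groups}
For inner product spaces $V,W$ we write $\bL(V,W)$ for the space of linear isometric embeddings. We write $\bO(V,W)$ for the one-point compactification of the space of pairs $(\varphi,w)$ with $\varphi\in\bL(V,W)$ and $w\in W$ orthogonal to $\varphi(V)$. An \emph{orthogonal $G$-spectrum} is a based continuous functor from $\bO$ to based $G$-spaces. For an orthogonal $H$-spectrum $T$ and $k\ge0$ one sets
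\[
\pi_k^H(T)=\colim_W[S^{W\oplus\R^k},T(W)]^H,\qquad
\Phi_k^H(T)=\colim_W[S^{W^H\oplus\R^k},T(W)^H].
\]
Here $W$ runs through the subrepresentations of a complete $H$-universe, and $H$ acts diagonally on $T(W)$. For $k<0$ the summand $\R^{|k|}$ moves into the argument of $T$. A map is a \emph{$\upi$-isomorphism} if it induces isomorphisms on $\pi_k^L$ for all $k$ and all $L\subset H$.

\begin{prop}\label{prop:facts}
The following hold for orthogonal $H$-spectra.
\begin{enumerate}
\item The functor $\pi_*^H$ sends wedges to sums and commutes with sequential colimits along levelwise closed embeddings. Homotopy fibres and quotients by $h$-cofibrations give long exact sequences.
\item For a finite based $H$-CW complex $Q$, the functors $Q\wedge-$ and $\map(Q,-)$ preserve $\upi$-isomorphisms. For a representation $V$, the unit and counit of the adjunction between $S^V\wedge-$ and $\Omega^V$ are $\upi$-isomorphisms.
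\item For $L\subset H$, induction $H_+\wedge_L-$ preserves $\upi$-isomorphisms.
\item A map is a $\upi$-isomorphism if and only if it induces isomorphisms on $\Phi_k^L$ for all $k$ and all $L\subset H$.
\end{enumerate}
\end{prop}
\begin{proof}
See \cite[Section~3.1]{Schwede} for (1), \cite[Sections~3.1 and~3.2]{Schwede} for (2) and (3), and \cite[Proposition~3.3.10]{Schwede} for (4).
\end{proof}

\begin{defi}
A \emph{family over $G$} is a class $\cF$ of homomorphisms $\alpha\colon H\to G$ that is closed under restriction to subgroups of the source. A map $f$ of orthogonal $G$-spectra is an \emph{$\cF$-equivalence} if $\alpha^*f$ is a $\upi$-isomorphism for all $\alpha\in\cF$.
\end{defi}

\begin{ex}\label{ex:families}
The family of all homomorphisms gives the \emph{$G$-global equivalences} of \cite[Appendix~A]{Stiefel}, which for $G=1$ are the global equivalences of \cite{Schwede}. The injective homomorphisms give $G$-equivariant stable homotopy theory. For finite $G$, the homomorphisms with finite source give the orthogonal counterpart of the setting of \cite{LS}.
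\end{ex}

\subsection{Free quotients}
A \emph{based orthogonal space} is a continuous functor $Y$ from $\bL$ to based spaces. For an orthogonal spectrum $T$ we define $Y\otimes T$ by $(Y\otimes T)(W)=Y(W)\wedge T(W)$, with $(\varphi,w)$ acting as $Y(\varphi)\wedge T(\varphi,w)$. If $\Sigma$ is a finite group and $H\times\Sigma$ acts on $Y$ and $T$, then there is a natural isomorphism
\begin{equation}\label{eq:cofinal}
\pi_k^H\big((Y\otimes T)/\Sigma\big)\cong\colim_W\pi_k^H\big((Y(W)\wedge T)/\Sigma\big).
\end{equation}
Indeed, the right hand side is a colimit over pairs of subrepresentations of a complete universe, and the diagonal is cofinal. For $k<0$ one first adds $\R^{|k|}$ to the universe.

For a subgroup $\Sigma\subset\Sigma_m$ and an orthogonal $\Sigma$-spectrum $T$ we put
\[
\bL_\Sigma(T)=\big(\bL(\R^m,-)_+\otimes T\big)/\Sigma.
\]
The next lemma is a form of the principle that free quotients are homotopical; compare \cite[Section~1]{LS}.

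\begin{lemma}\label{lem:free}
Let $f$ be a map of orthogonal $(H\times\Sigma)$-spectra. Assume that for every $L\subset H$ and every $\varphi\colon L\to\Sigma$, the restriction of $f$ along $(\mathrm{incl},\varphi)\colon L\to H\times\Sigma$ is a $\upi$-isomorphism. Then $\bL_\Sigma(f)$ is a $\upi$-isomorphism of $H$-spectra.
\end{lemma}
\begin{proof}
The hypothesis passes to subgroups of $H$, so it suffices to consider $\pi_*^H$. By \eqref{eq:cofinal} it is enough to treat $\bL(\R^m,W)_+\wedge_\Sigma f$ for a fixed $H$-representation $W$. The compact smooth $(H\times\Sigma)$-manifold $\bL(\R^m,W)$ has a finite equivariant CW structure \cite{Illman}. As $\Sigma$ acts freely, each isotropy group is the graph $\Gamma$ of some $\varphi\colon L\to\Sigma$. For such a graph,
\[
\big((H\times\Sigma)/\Gamma\big)_+\wedge_\Sigma f\cong H_+\wedge_L(\mathrm{incl},\varphi)^*f
\]
is a $\upi$-isomorphism by Proposition~\ref{prop:facts}(3). The claim follows by induction over the cells, using the long exact sequences and the five lemma.
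\end{proof}

\subsection{Algebras and modules}\label{subsec:algebras}
From now on we fix an operad $\cO$ in orthogonal $G$-spectra and an $\cO$-algebra $R$. The \emph{enveloping operad} $\cO_R$ has $\cO_R(0)=R$, its algebras are the $\cO$-algebras under $R$, and the left $\cO_R(1)$-modules are the operadic $R$-modules \cite[Section~1]{BergerMoerdijk}. Let $\cP$ be the operad obtained from $\cO_R$ by replacing the term of arity $0$ by $*$. We write
\begin{itemize}
\item $\Aug$ for the category of $\cO$-algebras $B$ with algebra maps $\eta\colon R\to B$ and $\epsilon\colon B\to R$ such that $\epsilon\eta=\id$;
\item $\NU$ for the category of $\cP$-algebras, which we call \emph{non-unital algebras};
\item $\Mod$ for the category of $\cP(1)$-modules.
\end{itemize}
For the commutative operad we have $\cO_R(n)=R$, and these are the categories of augmented commutative $R$-algebras, non-unital commutative $R$-algebras, and $R$-modules. We describe a $\cP$-algebra $J$ by its structure maps
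\[
\cP(n)(U)\wedge J(W_1)\wedge\dots\wedge J(W_n)\to J(U\oplus W_1\oplus\dots\oplus W_n),
\]
written $p(x_1,\dots,x_n)$. There are functors
\[
\begin{tikzcd}
\Mod\arrow[r,shift left,"Z"]&\NU\arrow[l,shift left,"\bU"]\arrow[r,shift left,"K"]&\Aug.\arrow[l,shift left,"I"]
\end{tikzcd}
\]
The functor $\bU$ forgets the operations of arity $\ge2$, and $Z$ lets them act by zero. The functor $I$ takes the strict fibre of $\epsilon$. Its left adjoint is $KJ=R\vee J$, where inputs from $R=\cO_R(0)$ are absorbed by operad composition. We have $\bU Z=\id$ and $IK=\id$, and $KZM=R\vee M$ is the trivial square-zero extension.

\begin{rk}
All of these constructions are strict, and we assume no cofibrancy. Such an assumption, or left properness, is only needed if one wants to identify algebras under $R$ with the corresponding derived under-category; see \cite[Section~2.1]{HNP}. The global model structure on ultra-commutative ring spectra is proper \cite[Theorem~5.4.3]{Schwede}.
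\end{rk}

\section{Spectrum objects}\label{sec:spectra}
A functor between categories with weak equivalences is \emph{homotopical} if it preserves them. It is a \emph{homotopy equivalence} if there is a homotopical functor in the other direction such that both composites are connected to the identity by zig-zags of natural weak equivalences. A homotopy equivalence induces an equivalence of the $\infty$-categorical localizations.

\begin{defi}\label{def:universe}
A \emph{global universe} $\cU$ assigns to each compact Lie group $H$ a class $\cU(H)$ of $H$-representations. These classes must contain the trivial representations and be closed under isomorphisms, direct sums, subrepresentations, and restriction along all homomorphisms.
\end{defi}

The largest universe consists of all representations and will give the \emph{genuine} stabilization. The smallest consists of the trivial ones and will give the \emph{na\"ive} stabilization. A \emph{permutation representation} is one of the form $\R^A$ for a finite $H$-set $A$. These are the restrictions of the representations $\R^n$ of the groups $\Sigma_n$, and their subrepresentations are exactly the representations with finite image. Hence $\cU$ contains all representations with finite image if and only if $\R^n\in\cU(\Sigma_n)$ for all $n$.

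We fix a global universe $\cU$ and a family $\cF$ over $G$. We equip $\Mod$, $\NU$, and $\Aug$ with the $\cF$-equivalences.

\begin{defi}
A \emph{spectrum object} $X$ in one of these three categories consists of objects $X(V)$ for all inner product spaces $V$, and morphisms $\xi_*\colon X(V)\to X(V')$ for all $\xi\in\bO(V,V')$. We require that $\xi_*$ is functorial in $\xi$, that the basepoint acts by the zero morphism (which in $\Aug$ is $\eta\epsilon$), and that the maps $\bO(V,V')\times X(V)(W)\to X(V')(W)$ are continuous.

Given $\alpha\colon H\to G$ and an $H$-representation $V$, we regard $X(V)$ as an orthogonal $H$-spectrum with the diagonal action. A map $f$ of spectrum objects is a \emph{level equivalence} if $f(V)$ is a $\upi$-isomorphism of $H$-spectra for all $\alpha\colon H\to G$ in $\cF$ and all $V\in\cU(H)$.
\end{defi}

\subsection{Modules and non-unital algebras}
If $J$ lies in $\NU$ or $\Mod$, then so does $\Omega^VJ$, with pointwise operations.

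\begin{defi}\label{def:omega}
A spectrum object $X$ in $\NU$ or $\Mod$ is an \emph{$\Omega$-spectrum} if the adjoint structure map
\[
X(V)\to\Omega^{V'}X(V\oplus V')
\]
is a $\upi$-isomorphism of $H$-spectra for all $\alpha\colon H\to G$ in $\cF$ and all $V,V'\in\cU(H)$. We write $\Sp^\cU(\NU)$ and $\Sp^\cU(\Mod)$ for the categories of $\Omega$-spectra, equipped with the level equivalences.
\end{defi}

By Proposition~\ref{prop:facts}(2), being an $\Omega$-spectrum is invariant under level equivalences. When $\cF$ and $\cU$ are maximal, this is the definition of $G$-global $\Omega$-spectra from \cite[Section~3.3]{LS}, with inner product spaces in place of finite sets. There the stabilization is a model category whose fibrant objects are the level fibrant $\Omega$-spectra, so its homotopy theory is that of $\Omega$-spectra and level equivalences.

\begin{prop}\label{prop:mod}
The assignment $(\Sigma^\infty M)(V)=S^V\wedge M$ defines a homotopy equivalence $\Sigma^\infty\colon\Mod\to\Sp^\cU(\Mod)$, with homotopy inverse $X\mapsto X(0)$.
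\end{prop}
\begin{proof}
By Proposition~\ref{prop:facts}(2), the functor $\Sigma^\infty$ is homotopical and takes values in $\Omega$-spectra. Clearly $(\Sigma^\infty M)(0)\cong M$. For an $\Omega$-spectrum $X$, the counit $\Sigma^\infty X(0)\to X$ is given at $V$ by
\[
S^V\wedge X(0)\to S^V\wedge\Omega^VX(V)\to X(V).
\]
For $\alpha\in\cF$ and $V\in\cU(H)$, both maps are $\upi$-isomorphisms by the same proposition.
\end{proof}

\subsection{Augmented algebras}
The loop object $\Omega^V_RB$ of $B\in\Aug$ is formed fibrewise. In level $W$ it consists of the pairs of $r\in R(W)$ and $\gamma\colon S^V\to B(W)$ such that $\epsilon\gamma$ is constant at $r$ and $\gamma(\infty)=\eta(r)$. In particular, $I\Omega_R^VB=\Omega^VIB$. Unlike $\Omega^V$, this functor has to be derived.

A map $B\to R$ of orthogonal $H$-spectra is a \emph{level fibration} if $B(W)^L\to R(W)^L$ is a Serre fibration for all $W$ and all $L\subset H\times O(W)$. Level fibrations are preserved by restriction along homomorphisms. They are also preserved by $\Omega_R^V$, because $(S^V,\infty)$ is an equivariant CW pair. We call a spectrum object $X$ in $\Aug$ \emph{level fibrant} if each $\epsilon\colon X(V)\to R$ is a level fibration of $(G\times O(V))$-spectra.

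\begin{lemma}\label{lem:split}
Let $\epsilon\colon B\to R$ be a level fibration of orthogonal $H$-spectra with section $\eta$ and strict fibre $IB$. Then $R\vee IB\to B$ is a $\upi$-isomorphism.
\end{lemma}
\begin{proof}
The map from $IB$ to the homotopy fibre is levelwise a weak equivalence on all fixed points, hence a $\upi$-isomorphism. The resulting long exact sequence is split by $\eta$.
\end{proof}

The next proof attaches universal path lifts, in the spirit of \cite{Cole}.

\begin{lemma}\label{lem:fibrant}
For every spectrum object $X$ in $\Aug$ there is a natural level equivalence $X\to X^\fib$ to a level fibrant spectrum object.
\end{lemma}
\begin{proof}
Let $T_m$ be the orthogonal $(G\times O(m))$-spectrum of pairs $(x,\gamma)$, where $x\in X(\R^m)$ and $\gamma$ is a path in $R$ starting at $\epsilon(x)$. Put
\[
Q_m(V)=\bO(\R^m,V)\times[0,1],\qquad Q'_m(V)=\bO(\R^m,V)\times\{0\}\cup\{\infty\}\times[0,1].
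\]
Let $\mathbb F$ be the free $\cO_R$-algebra functor, and form the pushout of $\cO_R$-algebras
\[
\begin{tikzcd}
\mathbb F\big(\bigvee_m Q'_m(V)_+\wedge_{O(m)}T_m\big)\arrow[r]\arrow[d]&X(V)\arrow[d]\\
\mathbb F\big(\bigvee_m Q_m(V)_+\wedge_{O(m)}T_m\big)\arrow[r]&X^\sharp(V).
\end{tikzcd}
\]
The top map sends $[\xi,0;x,\gamma]$ to $\xi_*x$ and $[\infty,s;x,\gamma]$ to $\eta\gamma(s)$. We extend the augmentation by $\epsilon[\xi,s;x,\gamma]=\gamma(s)$, and we let $\bO(V,V')$ act on the new generators by composition with $\xi$. The basepoint then acts by $\eta\epsilon$, so $X\to X^\sharp$ is a map of spectrum objects in $\Aug$.

The inclusion of the basepoint of $\bO(\R^m,V)$ is an $(O(m)\times O(V))$-cofibration. Hence $Q'_m(V)$ is an equivariant strong deformation retract of $Q_m(V)$. Paths in an $\cO_R$-algebra form an $\cO_R$-algebra, so the universal properties of $\mathbb F$ and of the pushout extend this deformation to $X^\sharp(V)$. Thus $X(V)\to X^\sharp(V)$ is a levelwise closed embedding and a $(G\times O(V))$-homotopy equivalence of underlying spectra.

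Let $X^\fib$ be the colimit of $X\to X^\sharp\to X^{\sharp\sharp}\to\cdots$. It is computed in underlying spectra, so $X\to X^\fib$ is a level equivalence by Proposition~\ref{prop:facts}(1). Finally, let $L\subset G\times O(m)\times O(W)$. A map from a disc to $X^\fib(\R^m)(W)^L$ factors through a finite stage. Any homotopy of its image in $R(W)^L$ then lifts to the next stage, by the equivariant formula $(x,\gamma,s)\mapsto[\id,s;x,\gamma]$.
\end{proof}

\begin{defi}
A spectrum object $X$ in $\Aug$ is an \emph{$\Omega$-spectrum} if the derived adjoint structure maps $X^\fib(V)\to\Omega_R^{V'}X^\fib(V\oplus V')$ are $\upi$-isomorphisms for all $\alpha,V,V'$ as in Definition~\ref{def:omega}. The category $\Sp^\cU(\Aug)$ of $\Omega$-spectra, with the level equivalences, is the \emph{$\cU$-stabilization} of $\Aug$. We write $\Omega^\infty X=X(0)$.
\end{defi}

\begin{prop}\label{prop:aug}
The functor $K$ induces a homotopy equivalence $\Sp^\cU(\NU)\to\Sp^\cU(\Aug)$, with homotopy inverse $X\mapsto IX^\fib$.
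\end{prop}
\begin{proof}
By Lemmas~\ref{lem:split} and~\ref{lem:fibrant} there are natural level equivalences
\[
KIX^\fib\to X^\fib\leftarrow X.
\]
The functor $K$ preserves and reflects level equivalences, since $\pi_*^H(KJ)=\pi_*^H(R)\oplus\pi_*^H(J)$. It follows that $X\mapsto IX^\fib$ is homotopical, and that $J=IKJ\to I(KJ)^\fib$ is a level equivalence for every spectrum object $J$ in $\NU$.

The source and target of a derived adjoint structure map of $X$ are level fibrations over $R$, and the induced map on fibres is an adjoint structure map of $IX^\fib$. By Lemma~\ref{lem:split}, $X$ is therefore an $\Omega$-spectrum if and only if $IX^\fib$ is one. In particular, $KJ$ is an $\Omega$-spectrum if and only if $J$ is one. So both functors and both zig-zags restrict to $\Omega$-spectra.
\end{proof}

\section{Modules as a stabilization}\label{sec:main}
We can now state the main result. By Example~\ref{ex:families} it contains Theorems~\ref{thmA} and~\ref{thmB}.

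\begin{thm}\label{thm:main}
Let $G$ be a compact Lie group, $\cF$ a family over $G$, $\cO$ an operad in orthogonal $G$-spectra, and $R$ an $\cO$-algebra. If $\cU$ contains all permutation representations, then the three functors
\[
\Mod\xrightarrow{\ \Sigma^\infty\ }\Sp^\cU(\Mod)\xrightarrow{\ Z\ }\Sp^\cU(\NU)\xrightarrow{\ K\ }\Sp^\cU(\Aug)
\]
are homotopy equivalences. Their composite with $\Omega^\infty$ is $M\mapsto R\vee M$.
\end{thm}

The functors, their homotopy inverses, and the connecting zig-zags will not depend on $\cF$ or $\cU$, and they commute with restriction along homomorphisms $G'\to G$. The substance of the theorem lies in the following statement, where $\cP$ may be any operad with $\cP(0)=*$.

\begin{thm}\label{thm:key}
There are based continuous functors $E$, $D^0$, $\widetilde D$ from spectrum objects in $\NU$ to $\NU$, and natural maps of $\cP$-algebras
\begin{equation}\label{eq:zigzag}
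X(0)\xleftarrow{\ \mathrm{pr}\ }EX\xrightarrow{\ j\ }D^0X\xleftarrow{\ \ev_0\ }\widetilde DX\xrightarrow{\ \ev_\infty\ }Z\bU D^0X,
\end{equation}
all of which commute with restriction along group homomorphisms. They have the following property. Assume that $X(0)\to\Omega^{\R^A}X(\R^A)$ is a $\upi$-isomorphism of $L$-spectra for every $L\subset G$ and every finite $L$-set $A$. Then all four maps are $\upi$-isomorphisms of $G$-spectra.
\end{thm}

We prove this in Section~\ref{sec:nu}. Granting it, we obtain the main result as follows.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
In view of Propositions~\ref{prop:mod} and~\ref{prop:aug}, only $Z$ remains to be treated. Both $Z$ and $\bU$ are homotopical and preserve $\Omega$-spectra, and $\bU Z=\id$. We have to connect $Z\bU$ to the identity of $\Sp^\cU(\NU)$.

For $X\in\Sp^\cU(\NU)$ put $\sh^VX=X(V\oplus-)$. This is a based continuous functor of $V\in\bO$. Applying \eqref{eq:zigzag} to all $\sh^VX$ therefore gives natural maps of spectrum objects
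\[
X\leftarrow\mathbf EX\to\mathbf D^0X\leftarrow\widetilde{\mathbf D}X\to Z\bU\mathbf D^0X\leftarrow Z\bU\mathbf EX\to Z\bU X.
\]
Here $(\mathbf EX)(V)=E(\sh^VX)$, and similarly for the other terms. The last two maps are obtained by applying $Z\bU$ to the first two.

Let $\alpha\colon H\to G$ be in $\cF$ and let $V\in\cU(H)$. With its diagonal action, $\sh^VX$ is a spectrum object in algebras over $\alpha^*\cP$. For $L\subset H$ and a finite $L$-set $A$, both $V|_L$ and $\R^A$ belong to $\cU(L)$. Hence $\sh^VX$ satisfies the hypothesis of Theorem~\ref{thm:key} for the group $H$. All six maps are thus level equivalences, and in particular all terms are $\Omega$-spectra.
\end{proof}

\begin{cor}\label{cor:loop}
Under the assumptions of Theorem~\ref{thm:main}, an object of $\Aug$ is equivalent to the zeroth term of an $\Omega$-spectrum if and only if it is equivalent to a trivial square-zero extension. More generally, a functor to the localization of $\Aug$ factors through $\Omega^\infty$ if and only if it factors through $M\mapsto R\vee M$, and the lift is then unique up to equivalence.
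\end{cor}
\begin{proof}
Only uniqueness needs an argument. After localization, the homotopy fibre of the augmentation, viewed as a module, is a left inverse of $M\mapsto R\vee M$.
\end{proof}

\begin{rk}
Let $R$ be an ultra-commutative ring spectrum and $G=1$. On homotopy categories, the left adjoint of $M\mapsto R\vee M$ is the abelianization functor that defines global topological Andr\'e-Quillen cohomology; see \cite[Chapter~2]{Stahlhauer} and \cite[Section~6.1]{LS}. By Theorem~\ref{thm:main} and uniqueness of adjoints, abelianization is thus the left adjoint of $\Omega^\infty$, that is, the genuine suspension spectrum functor.
\end{rk}

\section{The stabilization of non-unital algebras}\label{sec:nu}
In this section we prove Theorem~\ref{thm:key}. Throughout, $X$ is a spectrum object in $\NU$. The group $G$ acts on all constructions through its action on $X$ and $\cP$.

\subsection{Frames}
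A \emph{frame} in an inner product space $W$ is a finite set $A$ of pairwise orthogonal unit vectors. We write $\langle A\rangle$ for its span.

\begin{constr}
Let $N_q(W)$ be the set of pairs $(A_\bullet,v)$, where $A_0\subset\dots\subset A_q$ is a chain of frames in $W$ and $0\ne v\in\langle A_0\rangle$. The \emph{type} of such a pair is the weakly increasing sequence $\mathbf m=(m_0,\dots,m_q)$ of the positive integers $m_i=|A_i|$. Let $\Sigma_{\mathbf m}\subset\Sigma_{m_q}$ be the subgroup preserving each $\{1,\dots,m_i\}$. We topologize $N_q(W)$ as
\[
N_q(W)=\coprod_{\mathbf m}\bL(\R^{m_q},W)\times_{\Sigma_{\mathbf m}}(\R^{m_0}\smallsetminus0).
\]
Omitting and repeating frames makes $N_\bullet(W)$ a simplicial space. It is the nerve of the topological poset $N_0(W)$ in which $(A,v)\le(A',v')$ if $A\subset A'$ and $v=v'$. The geometric realizations $N(W)$ form an orthogonal space $N$.
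\end{constr}

\begin{lemma}\label{lem:contractible}
For every orthogonal $G$-spectrum $T$, the projection $N_+\otimes T\to T$ is a $\upi$-isomorphism.
\end{lemma}
\begin{proof}
Let $W$ be a representation of $H\subset G$, and let $W'=W\oplus\R e$ with $e$ an $H$-fixed unit vector. For $s\in[0,1]$ define equivariant order-preserving maps
\[
h_s\colon N_0(W)\to N_0(W'),\qquad h_s(A,v)=\big(A\cup\{e\},(1-s)v+se\big).
\]
We have $(A,v)\le h_0(A,v)$ and $h_1(A,v)\ge(\{e\},e)$. Consequently $N(W)\to N(W')$ is $H$-homotopic to the constant map at the fixed point $(\{e\},e)$.

Now consider the projection $\colim_W\pi_k^H(N(W)_+\wedge T)\to\pi_k^H(T)$. It is surjective because $N(W')$ has a fixed point. It is injective because the transition map from $W$ to $W'$ factors through the projection. We conclude by \eqref{eq:cofinal}.
\end{proof}

\subsection{A homotopy colimit of loop objects}
For $V\subset V'$ and $u'\in V'$ orthogonal to $V$, let $\sigma_{u'}\colon X(V)\to X(V')$ be the algebra map given by $(\mathrm{incl},u')\in\bO(V,V')$. We define
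\[
\iota_V^{V'}\colon\Omega^VX(V)\to\Omega^{V'}X(V'),\qquad(\iota_V^{V'}f)(u+u')=\sigma_{u'}f(u)\quad(u\in V,\ u'\perp V).
\]
These are maps of $\cP$-algebras, and $\iota_{V'}^{V''}\iota_V^{V'}=\iota_V^{V''}$. For $V=0$ they are the adjoint structure maps.

\begin{constr}
Define an orthogonal $G$-spectrum
\[
D_qX=\bigvee_{\mathbf m}\bL_{\Sigma_{\mathbf m}}\Big((\R^{m_0}\smallsetminus0)_+\wedge\Omega^{\R^{m_0}}X(\R^{m_0})\Big),
\]
where $\Sigma_{\mathbf m}$ acts through $\Sigma_{m_0}$, by conjugation on the loops. A point of $(D_qX)(W)$ is a triple $(A_\bullet,v,f)$ with $(A_\bullet,v)\in N_q(W)$ and with a based map
\[
f\colon S^{\langle A_0\rangle}\to X(\langle A_0\rangle)(W).
\]
All triples with constant $f$ are identified with the basepoint.

The face map $d_0$ omits $A_0$ and applies $\iota_{\langle A_0\rangle}^{\langle A_1\rangle}$ to $f$. The other simplicial operators only omit or repeat frames. We let $DX$ be the geometric realization of $D_\bullet X$. We also set $EX=N_+\otimes X(0)$, and we define $j\colon EX\to DX$ as the realization of the simplicial map
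\[
(A_\bullet,v,x)\mapsto(A_\bullet,v,\iota_0^{\langle A_0\rangle}x).
\]
\end{constr}

\begin{lemma}\label{lem:j}
Under the hypothesis of Theorem~\ref{thm:key}, the map $j$ is a $\upi$-isomorphism.
\end{lemma}
\begin{proof}
In simplicial degree $q$, the map $j$ is the wedge over all types $\mathbf m$ of the maps
\[
j_{\mathbf m}=\bL_{\Sigma_{\mathbf m}}\big((\R^{m_0}\smallsetminus0)_+\wedge\iota_0^{\R^{m_0}}\big).
\]
Given $L\subset G$ and $\varphi\colon L\to\Sigma_{\mathbf m}$, the space $\R^{m_0}$ becomes a permutation representation of $L$. So $\iota_0^{\R^{m_0}}$ is a $\upi$-isomorphism of $L$-spectra by hypothesis. It remains one after smashing with $(\R^{m_0}\smallsetminus0)_+$, which is equivariantly homotopy equivalent to a finite $L$-CW complex. By Lemma~\ref{lem:free}, each $j_{\mathbf m}$ is a $\upi$-isomorphism.

In both simplicial objects the degeneracies are inclusions of wedge summands, and the non-degenerate summands are those with $\mathbf m$ strictly increasing. The skeleton inclusions of $EX$ and $DX$ are therefore $h$-cofibrations. On the $q$-th subquotients, $j$ induces $S^q\wedge\bigvee_{m_0<\dots<m_q}j_{\mathbf m}$. The claim follows from Proposition~\ref{prop:facts}(1) by induction on $q$ and passage to the colimit.
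\end{proof}

\subsection{Pulling loops apart}
We now put a one-parameter family of algebra structures on $DX$.

\begin{constr}\label{constr:mu}
Let $n\ge1$ and $p\in\cP(n)(U)$, and let $z_i=(A^i_\bullet,v_i,f_i)\in(D_qX)(W_i)$ for $1\le i\le n$. Inside $W=U\oplus W_1\oplus\dots\oplus W_n$ we put
\[
A_\bullet=A^1_\bullet\cup\dots\cup A^n_\bullet,\qquad v=v_1+\dots+v_n,\qquad V_i=\langle A_0^i\rangle,\qquad V=\langle A_0\rangle.
\]
Then $V$ is the orthogonal sum of the $V_i$, and $(A_\bullet,v)\in N_q(W)$. Let
\[
\hat f_i=\iota_{V_i}^Vf_i\colon S^V\to X(V)(W_i).
\]
For $0\le t<\infty$ we define $\mu^t(p;z_1,\dots,z_n)=(A_\bullet,v,g_t)\in(D_qX)(W)$, where
\begin{equation}\label{eq:mu}
g_t(u)=p\Big(\hat f_1\big(u+t(v-v_1)\big),\dots,\hat f_n\big(u+t(v-v_n)\big)\Big)\qquad(u\in V)
\end{equation}
is formed in the $\cP$-algebra $X(V)$. For $n=1$ this is independent of $t$, and we use the same formula for $t=\infty$. For $n\ge2$ we let $\mu^\infty$ be constant at the basepoint.
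\end{constr}

\begin{lemma}\label{lem:continuous}
The operations $\mu^t(p;z_1,\dots,z_n)$ are jointly continuous in $t\in[0,\infty]$ and the remaining variables.
\end{lemma}
\begin{proof}
This is clear for $n=1$, so let $n\ge2$. We may fix the types and order the frames, so that the $V_i$ and $V$ become fixed Euclidean spaces. Put $Q=\prod_i(V_i\smallsetminus0)$ and consider
\[
d\colon[0,\infty)\times Q\times V\to V^n,\qquad d(t,v_1,\dots,v_n,u)=\big(u+t(v-v_i)\big)_{1\le i\le n}.
\]
The first two coordinates differ by $t(v_2-v_1)$, which has norm $t\sqrt{|v_1|^2+|v_2|^2}$ since $V_1\perp V_2$. So if $(v_1,\dots,v_n)$ stays in a compact subset of $Q$ and $d$ stays bounded, then $t$ is bounded, and hence so is $u$. Thus $d$ is proper over compact subsets of $Q$. It therefore extends continuously to
\[
d\colon[0,\infty]\times Q\times S^V\to S^{V^n}\cong(S^V)^{\wedge n},
\]
with value the basepoint whenever $t=\infty$ or $u=\infty$. For every $t\in[0,\infty]$, the loop in $\mu^t(p;z_1,\dots,z_n)$ is the composite of $d(t,v_1,\dots,v_n,-)$, of $\hat f_1\wedge\dots\wedge\hat f_n$, and of $p$. It depends continuously on all variables.
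\end{proof}

\begin{lemma}\label{lem:algebra}
For each $t\in[0,\infty]$, the operations $\mu^t$ make $D_\bullet X$ a simplicial $\cP$-algebra.
\end{lemma}
\begin{proof}
For $t=0$, formula \eqref{eq:mu} is the pointwise operation of $\Omega^VX(V)$ applied to the $\hat f_i$. Union of frames and addition of vectors are associative and commutative. The maps $\iota$ are transitive maps of $\cP$-algebras, and they are natural for isometries. Compatibility with the spectrum structure maps and the unit, equivariance, and associativity axioms thus follow from those of the algebras $X(V)$. The same properties of $\iota$ give compatibility with $d_0$. Compatibility with the other simplicial operators is clear.

For $0<t<\infty$, define
\[
\theta_t(A_\bullet,v,f)=\big(A_\bullet,v,\ u\mapsto f(u-tv)\big).
\]
Translation by a vector of $V$ commutes with $\iota_V^{V'}$. Hence $\theta_t$ is an automorphism of the simplicial orthogonal $G$-spectrum $D_\bullet X$, and \eqref{eq:mu} says that
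\[
\mu^t(p;z_1,\dots,z_n)=\theta_t^{-1}\mu^0(p;\theta_tz_1,\dots,\theta_tz_n).
\]
So $\mu^t$ is obtained from $\mu^0$ by transport of structure.

Finally, $\mu^\infty$ agrees with $\mu^0$ in arity $1$ and vanishes in higher arities. It is the algebra structure obtained by applying $Z\bU$ to $\mu^0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:key}]
Geometric realization commutes with smash products of based spaces. By Lemmas~\ref{lem:continuous} and~\ref{lem:algebra} we obtain a continuous family of $\cP$-algebra structures $\mu^t$ on $DX$, for $t\in[0,\infty]$. Write $D^tX$ for the resulting algebras, so that $D^\infty X=Z\bU D^0X$. We make $\widetilde DX=\map([0,\infty]_+,DX)$ into a $\cP$-algebra by
\[
p(\gamma_1,\dots,\gamma_n)(t)=\mu^t\big(p;\gamma_1(t),\dots,\gamma_n(t)\big).
\]
Each evaluation $\ev_t\colon\widetilde DX\to D^tX$ is a map of $\cP$-algebras. It is a homotopy equivalence of underlying $G$-spectra, since $[0,\infty]$ is an interval.

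We make $EX$ into a $\cP$-algebra by taking unions of frames, adding vectors, and applying the operations of $X(0)$. Then $\mathrm{pr}\colon EX\to X(0)$ and $j\colon EX\to D^0X$ are algebra maps. They are $\upi$-isomorphisms by Lemmas~\ref{lem:contractible} and~\ref{lem:j}.

All these objects are built from $X$ by smashing with spaces, mapping out of spaces, wedges, orbits, and realization, and none of these steps refers to $G$. They are therefore based continuous functors of $X$ and commute with restriction.
\end{proof}

\section{The necessity of permutation spheres}\label{sec:sharp}
In this section $G=1$, the family $\cF$ contains all compact Lie groups, and $R$ is an ultra-commutative ring spectrum. Thus $\NU$ is the category of non-unital commutative $R$-algebras.

Every $J\in\NU$ has natural power operations $P^n\colon\pi_0(J)\to\pi_0^{\Sigma_n}(J)$, compare \cite[Section~5.1]{Schwede}. The class of $f\colon S^U\to J(U)$ is sent to the class of
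\[
S^{U^n}\cong(S^U)^{\wedge n}\xrightarrow{f^{\wedge n}}J(U)^{\wedge n}\to J(U^n).
\]
The vanishing of $P^n$ is invariant under global equivalences in $\NU$, and $P^n$ vanishes on every $ZM$ when $n\ge2$.

\begin{thm}\label{thm:example}
Let $n\ge2$. Assume that $\R^n\notin\cU(\Sigma_n)$ and that the unit $1\in\Phi_0^{\Sigma_n}(R)$ is non-zero. Then there is an $X\in\Sp^\cU(\NU)$ such that $P^n$ does not vanish on $\pi_0(X(0))$.
\end{thm}

Before constructing $X$, we deduce Theorem~\ref{thmC}.

\begin{cor}\label{cor:sharp}
Assume that $1\ne0$ in $\Phi_0^{\Sigma_n}(R)$ for all $n$, as is the case for the sphere spectrum. Then $KZ\Sigma^\infty\colon\Mod\to\Sp^\cU(\Aug)$ induces an equivalence of homotopy categories if and only if $\cU$ contains every representation with finite image.
\end{cor}
\begin{proof}
One implication is Theorem~\ref{thm:main}. If $\cU$ misses a representation with finite image, then $\R^n\notin\cU(\Sigma_n)$ for some $n\ge2$. Take $X$ as in Theorem~\ref{thm:example}. If $KX$ were isomorphic to $KZ\Sigma^\infty M$ in the homotopy category, then $X(0)$ would be equivalent to $ZM$ by Proposition~\ref{prop:aug}. This is impossible because $P^n$ does not vanish on $X(0)$.
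\end{proof}

\subsection{The construction}
We will modify the free algebra on a sphere so that its summands of weight $>1$ are only visible to homomorphisms onto $\Sigma_n$ that admit a section. We call such homomorphisms \emph{split}.

\begin{lemma}\label{lem:Etilde}
There is a based orthogonal $\Sigma_n$-space $\widetilde E$, with an equivariant map from the constant orthogonal space $S^0$, that has the following properties. Let $\varphi\colon L\to\Sigma_n$ be a homomorphism, let $W$ be an $L$-representation, and let $L$ act diagonally on $\widetilde E(W)$.
\begin{enumerate}
\item If $\varphi$ is split, then $S^0\to\widetilde E(W)^L$ is a homeomorphism.
\item If $\varphi$ is not split and $W$ is faithful, then $\widetilde E(W)^L$ is contractible as a based space.
\end{enumerate}
\end{lemma}
\begin{proof}
Let
\[
Q(W)=\coprod_{(m,L',\varphi')}\bL(\R^m,W)\times_{L'}\Sigma_n,
\]
where the union runs over all $m\ge0$, all $L'\subset O(m)$, and all $\varphi'\colon L'\to\Sigma_n$ that are not split. Here $L'$ acts on $\Sigma_n$ from the left through $\varphi'$, and $\tau\in\Sigma_n$ acts by right multiplication with $\tau^{-1}$.

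Suppose that $[\psi,\sigma]\in Q(W)$ is fixed by $L$. Since $L'$ acts freely on $\bL(\R^m,W)$, there is a homomorphism $\beta\colon L\to L'$ with $l\psi=\psi\beta(l)$ and $\varphi(l)=\sigma^{-1}\varphi'(\beta(l))\sigma$ for all $l\in L$. A section of $\varphi$ would thus yield one of $\varphi'$. So $Q(W)^L$ is empty if $\varphi$ is split. If $\varphi$ is not split and $W$ is faithful, then an isometry $\psi\colon\R^m\cong W$ identifies $L$ with a subgroup of $O(m)$, and $[\psi,1]$ is a fixed point in the corresponding summand.

Let $E'(W)$ be the realization of the simplicial space $[q]\mapsto Q(W)^{q+1}$. Its $L$-fixed points are the realization of $[q]\mapsto(Q(W)^L)^{q+1}$, which is empty in the first case and contractible in the second. We take $\widetilde E$ to be the mapping cone of $E'_+\to S^0$.
\end{proof}

\begin{constr}
A \emph{weighting} of $\{1,\dots,k\}$ is a function from its two-element subsets to $[0,\infty)$. We call it \emph{decomposable} if $\{1,\dots,k\}$ is a disjoint union of two non-empty subsets between which all weights are zero.

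For $1\le k<n$, let $C_k$ be the one-point compactification of the space of all weightings, regarded as a constant orthogonal $\Sigma_k$-space. Then $C_1=S^0$. For $1<k<n$, adding a constant $s\in[0,\infty]$ to all weights contracts $C_k$ equivariantly to the basepoint.

Let $C'_n$ be the one-point compactification of the closed subspace of decomposable weightings of $\{1,\dots,n\}$, and put $C_n=C'_n\wedge\widetilde E$. A $\Sigma_n$-invariant weighting is constant, so it is decomposable only if it is zero. Hence $(C'_n)^{\Sigma_n}=S^0$. For $k>n$ we put $C_k=*$.

We define products $C_k\wedge C_l\to C_{k+l}$ by concatenating weightings and giving all new pairs weight zero. If $k+l=n$ we also use the map $S^0\to\widetilde E$, and if $k+l>n$ the product is trivial. These products are associative, $(\Sigma_k\times\Sigma_l)$-equivariant, and commutative up to the block transposition. Now put
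\[
Y(V)(W)=\bigvee_{k=1}^n\bL(\R^k,W)_+\wedge_{\Sigma_k}\big(C_k(W)\wedge S^{V\otimes\R^k}\big),\qquad X(V)=Y(V)\otimes R.
\]
Concatenation defines associative and commutative products
\[
Y(V)(W)\wedge Y(V)(W')\to Y(V)(W\oplus W').
\]
Together with the multiplication of $R$, they make $X(V)$ a non-unital commutative $R$-algebra. A point $(\psi,u)\in\bO(V,V')$ acts on $S^{V\otimes\R^k}$ by
\[
(u_1,\dots,u_k)\mapsto(\psi u_1+u,\dots,\psi u_k+u).
\]
This commutes with concatenation, so $X$ is a spectrum object in $\NU$.
\end{constr}

\subsection{Deloopings and power operations}
\begin{lemma}
If $\R^n\notin\cU(\Sigma_n)$, then $X$ is an $\Omega$-spectrum.
\end{lemma}
\begin{proof}
Let $V,V'\in\cU(H)$. By Proposition~\ref{prop:facts}(2) it suffices to show that $S^{V'}\wedge X(V)\to X(V\oplus V')$ is a $\upi$-isomorphism. This map is the wedge of the maps $\bL_{\Sigma_k}(f_k)$, where
\[
f_k\colon\big(C_k\wedge S^{V\otimes\R^k}\wedge S^{V'}\big)\otimes R\to\big(C_k\wedge S^{V\otimes\R^k}\wedge S^{V'\otimes\R^k}\big)\otimes R
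\]
is induced by the diagonal of $V'$. The map $f_1$ is an isomorphism. For $1<k<n$, the source and target of $f_k$ are equivariantly contractible. By Lemma~\ref{lem:free} and Proposition~\ref{prop:facts}(4), it remains to show that $f_n$ induces isomorphisms on $\Phi_*^L$ for every $L\subset H$ and every $\varphi\colon L\to\Sigma_n$.

If $\varphi$ is not split, then both sides have trivial $\Phi_*^L$ by Lemma~\ref{lem:Etilde}(2). So suppose that $\varphi$ has a section $s$. Write $\R^n=\R\oplus\rho$, where $\rho$ is the irreducible standard representation of $\Sigma_n$. Our assumption implies $\rho\notin\cU(\Sigma_n)$. As $s^*V'\in\cU(\Sigma_n)$, it contains no copy of $\rho$, and therefore
\[
(V'\otimes\varphi^*\rho)^L\subset(s^*V'\otimes\rho)^{\Sigma_n}=0.
\]
Thus the diagonal $V'\to V'\otimes\R^n$ is bijective on $L$-fixed points, and $f_n$ is levelwise a homeomorphism on $L$-fixed points.
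\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:example}]
It remains to find a class on which $P^n$ does not vanish. Write $Y=Y(0)$, and let $1_W\colon S^W\to R(W)$ be the unit maps. The first summand of $Y(\R)$ contains the point $y_1=[\id_\R]$. Let $x\in\pi_0(X(0))$ be the class of $y_1\wedge1_\R$. Then $P^n(x)$ is the class of $y_n\wedge1_{\R^n}$, where $y_n=[\id_{\R^n},c]\in Y(\R^n)^{\Sigma_n}$ and $c$ is the zero weighting together with the non-basepoint of $S^0\subset\widetilde E(\R^n)$.

Let $W$ be a $\Sigma_n$-representation. Because $\Sigma_n$ acts freely on the source of $\bL(\R^n,W)$, the $\Sigma_n$-fixed points of the $n$-th summand of $Y(W)$ are the union of the images of the spaces
\[
\bL(\R^n,W)^{\Gamma(\varphi)}_+\wedge C_n(W)^{\Gamma(\varphi)},
\]
where $\Gamma(\varphi)$ runs through the graphs of the finitely many homomorphisms $\varphi\colon\Sigma_n\to\Sigma_n$. These images are closed. They agree for conjugate homomorphisms and otherwise meet only in the basepoint.

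For $\varphi=\id$ we have $C_n(W)^{\Gamma(\id)}=S^0$ by Lemma~\ref{lem:Etilde}(1), so the basepoint is isolated in the corresponding image. Sending the other points of this image to the non-basepoint, and everything else to the basepoint, thus defines a continuous map
\[
\chi_W\colon Y(W)^{\Sigma_n}\to S^0.
\]
These maps are natural for equivariant embeddings, and $\chi_{\R^n}(y_n)$ is the non-basepoint. As $(Y(W)\wedge R(W))^{\Sigma_n}=Y(W)^{\Sigma_n}\wedge R(W)^{\Sigma_n}$, they induce the second homomorphism in
\[
\pi_0^{\Sigma_n}(X(0))\to\Phi_0^{\Sigma_n}(X(0))\to\Phi_0^{\Sigma_n}(R).
\]
The composite sends $P^n(x)$ to $1\ne0$.
\end{proof}

\end{document}
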